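# Univalence and higher inductive types in primitive recursive type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchholtz and Schipp von Branitz showed that Martin-Löf type theory defines only primitive recursive functions if induction is restricted to a universe $\mathsf U_0$ without $\Pi$-types. They asked whether this extends to homotopy type theory. We show that it does. All universes may be univalent, and $\mathsf U_0$ may be closed under quotients, truncations and pushouts with descent. The resulting theory is $\Pi^0_2$-conservative over primitive recursive arithmetic, even with Markov's principle and weak König's lemma. Three extensions of it match $\mathrm{RCA}_0$, $\mathrm{WKL}_0$ and $\mathrm{ACA}_0$ on all negatively translated sentences of second-order arithmetic.

## 1. Introduction

### Known results

The theory $\mathrm T_{\rm pr}$ of [BS] is Martin-Löf type theory with universes $\mathsf U_0:\mathsf U_1:\cdots$, connected by injective lifts that commute with the type formers. Every universe is closed under $\Sigma$- and identity types, and $\mathsf U_i$ is closed under $\Pi$-types for $i\ge1$. The universe $\mathsf U_0$ contains $\emptyset$, $1$ and $\mathsf N$. The type $\mathsf N$ eliminates only into families in $\mathsf U_0$, with the usual judgmental computation rules.

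The main theorem of [BS] says that every term $n:\mathsf N\vdash f(n):\mathsf N$ denotes a primitive recursive function in the set model. It builds on work of Hofmann [Ho] and on a calculus sketched by Herbelin and Patey. To my knowledge it remains the best result of its kind. It leaves two questions open.

1. Can univalence and higher types be added? This is posed in [BS, §10], where the authors note that their interpretation of $\mathsf U_0$ only contains sets.
2. What does the theory prove? Conservativity over primitive recursive arithmetic (PRA) is the stated aim of [BS]. But a theorem about definable functions does not, for example, exclude a proof of the consistency of PRA.

For simply typed theories, conservation results are classical; see [Ko] and [Si, §IX.3]. The strength of univalence in theories with unrestricted induction is studied in [Ra].

### The theory $\mathrm H_{\rm pr}$

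We use the terminology of [HoTT]. "Merely" and $\exists$ refer to propositional truncation. A map is $k$-connected if its fibres are, so $(-1)$-connected means surjective. A type is *small* if it is equivalent to an element of $\mathsf U_0$.

For a family $B$ over $\mathsf N$, a point $b:B(0)$ and maps $h_n:B(n)\to B(sn)$, put
$$\mathrm{Sol}(B,b,h):=\sum_{f:\prod_nB(n)}(f(0)=b)\times\prod_n\bigl(f(sn)=h_n(f(n))\bigr).$$
Call a type $X$ *tame* if $\mathrm{Sol}(X,x,\mathrm{id})$ is contractible for every $x:X$, where $X$ is regarded as a constant family.

The theory $\mathrm H_{\rm pr}$ is $\mathrm T_{\rm pr}$ with the following additions.

- **(H1)** Binary sums in every universe, and elimination of $\emptyset$, $1$, sums and identity types into all universes. Function extensionality. Univalence for every $\mathsf U_i$, including $\mathsf U_0$.
- **(H2)** For $i\ge1$, $\mathsf U_i$ is closed under pushouts and truncations. The universe $\mathsf U_1$ contains a second type $\mathbb N$ of natural numbers, with unrestricted induction. Every proposition is equivalent to one in $\mathsf U_1$.
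- **(H3)** Truncations of small types are small, and so are bounded products $\prod_{i<n}B(i)$ of small types, for $n:\mathsf N$. A type is small if it has small identity types and receives a surjection from a small type.
- **(H4)** Every small type is tame, and so is $\mathsf U_0$. Every span in $\mathsf U_0$ has a *small pushout*: a cocone in $\mathsf U_0$ with the dependent universal property of the pushout for all families of tame types.
- **(H5)** Choice over $\mathsf N$: $\prod_n\|A(n)\|\to\|\prod_nA(n)\|$ for all families $A$. Whitehead's principle: a type that is $k$-connected for all $k:\mathbb N$ is contractible.

Pushouts and truncations are specified by their universal properties, so their computation rules are propositional. All judgmental rules of $\mathrm T_{\rm pr}$ are kept.

By (H4), families of small types over a small pushout can be defined by descent. Small spheres, their loop spaces and their homotopy groups are all legal targets of $\mathsf N$-induction.

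### New results

**Theorem 1.** *$\mathrm H_{\rm pr}$ has a model in Kan complexes in which $\mathsf N$ is equivalent to the discrete set of natural numbers, $\mathsf U_0$ classifies the countable homotopy types, and all other type formers have their usual meaning. The functions denoted in this model by closed terms of type $\mathsf N^k\to\mathsf N$ are exactly the primitive recursive functions.*

*In particular, if $f$ is a closed term and $\mathrm H_{\rm pr}\vdash f(\overline n)=\overline{g(n)}$ for every $n$, then $g$ is primitive recursive.*

The last statement, with canonicity for $\mathrm T_{\rm pr}$ [BS, §7], contains the main theorem of [BS].

Consider the following principles, where $p$ ranges over $\mathsf N\to2$.

- **MP:** $\neg\neg\exists n\,(pn=1)\to\exists n\,(pn=1)$.
- **LPO:** $\exists n\,(pn=1)$ is decidable.
- **WKL:** every decidable binary tree with nodes of every length $n:\mathsf N$ merely has a path $\mathsf N\to2$.

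**Theorem 2.** *Let $t(x,y)$ be a term of PRA. Then $\mathrm H_{\rm pr}+\mathrm{MP}+\mathrm{WKL}$ proves $\prod_{x:\mathsf N}\exists y\,(t(x,y)=0)$ if and only if $\mathrm{PRA}\vdash t(x,u(x))=0$ for some term $u$.*

For a sentence $\varphi$ of second-order arithmetic, let $\varphi^\neg$ be its negative translation. Numbers range over $\mathsf N$, sets range over $\mathsf N\to2$, and $\vee,\exists$ are expressed through $\neg,\wedge,\forall$.

**Theorem 3.** *For every sentence $\varphi$ of second-order arithmetic:*

1. $\mathrm H_{\rm pr}+\mathrm{MP}\vdash\varphi^\neg$ *if and only if* $\mathrm{RCA}_0\vdash\varphi$;
2. $\mathrm H_{\rm pr}+\mathrm{MP}+\mathrm{WKL}\vdash\varphi^\neg$ *if and only if* $\mathrm{WKL}_0\vdash\varphi$;
3. $\mathrm H_{\rm pr}+\mathrm{LPO}\vdash\varphi^\neg$ *if and only if* $\mathrm{ACA}_0\vdash\varphi$.

Section 8 shows that the elimination rule in (H4) has to be restricted, and that a univalent $\mathsf U_0$ cannot itself be made small.

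Our metatheory is ZFC with sufficiently many inaccessible cardinals, so the conservation proofs are not finitistic. We treat univalence as an axiom and make no claim about cubical type theory.

### Method

As in [Ho] and [BS], we interpret $\mathsf N$ by a representable object. The new step is to interpret $\mathsf U_0$ by a homotopy-invariant property, an internal analogue of Lurie's coherence condition [Lu, Appendix A]. Sections 2–4 prove the required closure properties inside homotopy type theory. Section 5 recovers the judgmental rules, and Sections 6–7 supply the toposes.

**Remark.** We do not use the topos of [BS, §6]. In the arXiv version its topology is generated by finite jointly surjective families and is said to be subcanonical, but this fails. Let $a$ be the diagonal Ackermann function, whose graph is primitive recursive. Put $p\langle x,y\rangle=x+1$ and $q\langle x,y\rangle=y$ if $y=a(x)$, and let both be $0$ otherwise. Then $p$ is a cover and $q$ is constant on its fibres. But $q=gp$ forces $g(x+1)=a(x)$, so $q$ does not descend. We use finite partitions as covers instead.

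## 2. Countable types

In Sections 2–4 we work in ordinary homotopy type theory, with univalent universes $\mathcal U_0:\mathcal U_1:\cdots$, natural numbers $\mathbb N$, pushouts, truncations and nullification. We assume Whitehead's principle **(W)**. We also assume a type $N:\mathcal U_0$ with $0:N$ and $s:N\to N$ such that:

- **(N1)** $N$ is a set with decidable equality, and $sn\ne0$.
- **(N2)** For $a:N$ and $h:N\times N\to N$ there merely exists $f:N\to N$ with $f(0)=a$ and $f(sn)=h(n,f(n))$.
- **(N3)** Induction holds for decidable predicates on $N$.
- **(N4)** Choice holds over $N$.

By (N3), the function in (N2) is unique, so it exists without truncation. Hence all constructions and quantifier-free theorems of PRA are available for $N$, relative to arbitrary functions $N^k\to N$. In particular we have pairing, truncated subtraction $\dot-$, bounded quantifiers, and codes for *$N$-lists*, meaning lists whose length is an element of $N$. Dimensions and truncation levels always range over $\mathbb N$, extended by $-1$ and $-2$.

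An *index set* is a decidable subset of $N$. Up to equivalence, index sets are closed under binary sums and $\Sigma$. Choice holds over every index set $D$: apply (N4) to the family $n\mapsto(n\in D\to A(n))$. Below, "by choice" refers to this fact.

A type $X:\mathcal U_0$ is *enumerable* if it merely receives a surjection from an index set. Define propositions
$$E_0(X):=\text{$X$ is enumerable},\qquad E_{k+1}(X):=E_0(X)\times\prod_{x,y:X}E_k(x=y).$$
Call $X$ *countable* if $E_k(X)$ holds for all $k:\mathbb N$. Let $\mathcal U_c$ be the subuniverse of countable types.

**Lemma 4.**

1. *Index sets are countable. Identity types of countable types are countable.*
2. *If $X$ has countable identity types and receives a surjection from an enumerable type, then $X$ is countable.*
3. *Countable types are closed under retracts, $\Sigma$, binary sums and bounded products.*
4. *$X$ is countable if and only if all its truncations are.*
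5. *If $G$ is a countable group, abelian when $m\ge2$, then $K(G,m)$ is countable.*

*Proof.* The identity types of an index set are decidable propositions, hence again index sets. The rest of (1), and (2), follow from the definition.

(3) We show by induction on $k$ that retracts, $\Sigma$ and bounded products preserve $E_k$. In each case the identity types of the result arise from identity types by the same construction. So it suffices to treat $k=0$.

This is clear for retracts. For $\sum_{a:A}B(a)$, take a surjection $e:D\to A$ from an index set. By choice, take surjections $D_d\to B(ed)$ from index sets. Then $\sum_dD_d$ surjects onto $\sum_aB(a)$.

For a bounded product, choose surjections $D_i\to B(i)$. The type $\prod_{i<n}D_i$ is equivalent to an index set of list codes, and it surjects onto $\prod_{i<n}B(i)$ by choice. Binary sums are $\Sigma$-types over $2$.

(4) The map $X\to\|X\|_k$ is surjective for $k\ge-1$. Conversely, an enumeration of $\|X\|_0$ lifts by choice to an enumeration of $X$. The identity type $|x|=|y|$ of $\|X\|_{k+1}$ is $\|x=y\|_k$. Induction on $j$ now shows that $E_j(X)$ implies $E_j(\|X\|_k)$ for all $k$, and that $E_j(\|X\|_j)$ implies $E_j(X)$.

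(5) Use (2) and induction on $m$. For $m\ge1$ the type $K(G,m)$ is connected, and its identity types are merely equivalent to $K(G,m-1)$. ∎

Define $\mathrm{Sol}$ and tameness as in the introduction, using $N$. Function extensionality and the description of paths in $\Sigma$-types give, for two elements of $\mathrm{Sol}(B,b,h)$,
$$\bigl((f,p,q)=(f',p',q')\bigr)\simeq\mathrm{Sol}(B',b',h'),\tag{$*$}$$
where
$$B'(n):=(f(n)=f'(n)),\qquad b':=p\cdot p'^{-1},\qquad h'_n(r):=q_n\cdot\mathrm{ap}_{h_n}(r)\cdot {q'_n}^{-1}.$$

**Proposition 5 (induction).** *If every $B(n)$ is countable, then $\mathrm{Sol}(B,b,h)$ is contractible.*

*Proof.* We first show that it is merely inhabited. Let $X=\sum_nB(n)$ and $H(n,x)=(sn,h_nx)$. Take a surjection $e:D\to X$ from an index set. By choice there are $d_0:D$ with $e(d_0)=(0,b)$ and $g:D\to D$ with $eg=He$.

Extend $g$ to $N$ by the identity. By (N2) there is $u:N\to N$ with $u(0)=d_0$ and $u(sn)=g(u(n))$. By (N3), $u$ takes values in $D$. Then $F:=eu$ satisfies $F(0)=(0,b)$ and $F(sn)=H(F(n))$.

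By (N3) again, the first component of $F(n)$ is $n$. So $F(n)=(n,f(n))$ for some $f:\prod_nB(n)$. Since $N$ is a set, the equations for $F$ give $f(0)=b$ and $f(sn)=h_n(f(n))$.

Thus all solution types of countable families are $(-1)$-connected. By $(*)$, their identity types are again solution types of countable families. A merely inhabited type with $k$-connected identity types is $(k+1)$-connected. Hence all these types are $k$-connected for every $k$, and (W) applies. ∎

## 3. Tame types

Let $T$ be the homotopy coequalizer of $s,\mathrm{id}:N\rightrightarrows N$. The type $\mathrm{Sol}(X,x,\mathrm{id})$ is the fibre over $x$ of the map $X^T\to X$ that evaluates at $0$. So the tame types are exactly the $T$-null types.

Let $L$ be $T$-nullification. It is a modality [RSS]. Therefore tame types are closed under $\Sigma$, $\Pi$ and identity types, and restriction along $P\to LP$ is an equivalence on sections of any tame family over $LP$.

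Countable types are tame by Proposition 5. We will often use that a map $f$ from $N$ to a tame set is constant if $f(sn)=f(n)$ for all $n$.

**Proposition 6.** *$\mathcal U_c$ is tame.*

*Proof.* Fix $A:\mathcal U_c$. By univalence, an element of $\mathrm{Sol}(\mathcal U_c,A,\mathrm{id})$ consists of countable types $B(n)$ and equivalences $e:A\simeq B(0)$ and $e_n:B(n)\simeq B(sn)$. To identify it with the constant solution we need equivalences $\phi_n:A\to B(n)$ with homotopies $\phi_0\sim e$ and $\phi_{sn}\sim e_n\phi_n$.

Proposition 5, applied for each $a:A$, gives maps $\phi_n$ with these homotopies. It remains to show that in any such system $(A,B,e,e_n,\phi_n)$ the maps $\phi_n$ are equivalences.

We first prove surjectivity. On $X=\sum_nB(n)$ consider the countable propositions $Q(n,y):=\exists a\,(\phi_na=y)$. They hold when $n=0$. Define $\beta:X\to X$ by
$$\beta(0,y)=(0,y),\qquad\beta(sn,y)=(n,e_n^{-1}y).$$
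Then $Q(\beta x)$ implies $Q(x)$.

Fix $x=(n,y)$. Proposition 5 gives a sequence with $x_0=x$ and $x_{sj}=\beta x_j$. By (N3), the first component of $x_j$ is $n\dot-j$. So $Q(x_n)$ holds. Moreover $Q(x_{n\dot-i})$ implies $Q(x_{n\dot-si})$, because $n\dot-i$ is either $n\dot-si$ or its successor. Proposition 5 gives $Q(x_{n\dot-i})$ for all $i$. Taking $i=n$ gives $Q(x)$.

Next, for $a,a':A$ the maps $\mathrm{ap}_{\phi_n}:(a=a')\to(\phi_na=\phi_na')$ form another such system. Its equivalences are $\mathrm{ap}_e$ and $\mathrm{ap}_{e_n}$, conjugated by the given homotopies. A surjection that is $k$-connected on all identity types is $(k+1)$-connected. By induction on $k$, the maps $\phi_n$ of every system are $k$-connected for all $k$. By (W) they are equivalences. ∎

**Lemma 7.** *Truncations of tame types are tame.*

*Proof.* We induct on the truncation level $k$. Propositions are tame, so let $k\ge0$ and let $X$ be tame. It suffices to show that $S=\mathrm{Sol}(\|X\|_k,|x|,\mathrm{id})$ is contractible for each $x:X$.

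The map $X\to\|X\|_k$ is surjective, and is surjective on identity types. By choice, every element of $S$ therefore merely lifts to the contractible type $\mathrm{Sol}(X,x,\mathrm{id})$. So $S$ is connected.

By $(*)$, the loop space of $S$ at the constant solution is $\mathrm{Sol}(\|\Omega(X,x)\|_{k-1},|\mathrm{refl}|,\mathrm{id})$. This is contractible by the induction hypothesis. ∎

Hence $L_mP:=\|LP\|_m$ is the reflection of $P$ into tame $m$-types. In particular $L_m$ inverts $m$-connected maps.

The next two lemmas say that maps from presented sets and groups to tame ones factor through countable ones. The point is to use $N$-lists in place of finite lists.

**Lemma 8.** *Let $R\rightrightarrows V$ be a graph of index sets. Write $v\approx v'$ if there merely is an $N$-list of edges, each traversed in either direction, leading from $v$ to $v'$. Then $\approx$ is an equivalence relation and $V/{\approx}$ is countable. Every map from $V$ to a tame set that identifies the two ends of each edge factors through $V/{\approx}$.*

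*Proof.* Paths can be concatenated and reversed primitive recursively, so $\approx$ is an equivalence relation. The codes of paths from $v$ to $v'$ form an index set. So $v\approx v'$ is countable, and $V/{\approx}$ is countable by Lemma 4(2).

Let $f$ be a map as stated, and let $v_0,\dots,v_l$ be the vertices of a path. The function $n\mapsto f(v_{\min(n,l)})$ is invariant under $s$, hence constant. Thus $f(v_0)=f(v_l)$. ∎

**Lemma 9.** *Let $X$ be a pointed tame type, $m\ge1$ and $H=\pi_mX$. Let $I,J$ be index sets. Let $\pi$ be the group (the abelian group, if $m\ge2$) presented by generators $I$ and finite relator words $(w_j)_{j:J}$. Then every homomorphism $\theta:\pi\to H$ factors through a countable group, which is abelian if $m\ge2$.*

*Proof.* By Lemma 7, both $H$ and $Y=\|\Omega^{m-1}X\|_1$ are tame. The loop group of $Y$ is $H$.

*Partial products.* Let $\gamma:N\to H$. The two elements
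$$(\mathrm{const},\mathrm{refl},n\mapsto\mathrm{refl}),\qquad(\mathrm{const},\mathrm{refl},n\mapsto\gamma(n)^{-1})$$
of $\mathrm{Sol}(Y,*,\mathrm{id})$ are equal. By $(*)$ we obtain $\sigma:N\to H$ with $\sigma(0)=1$ and $\sigma(sn)=\sigma(n)\gamma(n)$.

Suppose two sequences $\sigma,\tau$ agree at $0$ and satisfy this recurrence for $n<l$. Then they agree at $l$, because $n\mapsto\sigma(\min(n,l))\,\tau(\min(n,l))^{-1}$ is invariant under $s$.

*Words.* Let $W$ be the index set of $N$-lists of letters $i,i^{-1}$ with $i:I$. It is a monoid under concatenation. Partial products define a map $\bar\theta:W\to H$ that extends $\theta$ on letters.

This map is a homomorphism. Indeed, by the uniqueness just proved, the partial products of $uv$ agree with those of $u$ up to the length of $u$. From there on they agree with $\bar\theta(u)$ times those of $v$.

*The group.* Consider the relations $(ii^{-1},\varepsilon)$, $(i^{-1}i,\varepsilon)$ and $(w_j,\varepsilon)$, where $\varepsilon$ is the empty word. If $m\ge2$, add the relations $(uv,vu)$ for all $u,v:W$. Form the graph on $W$ with an edge from $xry$ to $xr'y$ for each relation $(r,r')$ and all $x,y:W$.

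The equivalence relation of Lemma 8 is a congruence, since a path can be multiplied on either side by a word. So $G=W/{\approx}$ is a countable monoid, commutative if $m\ge2$. By Lemma 8, $\bar\theta$ descends to $G$.

Letters are invertible in $G$. For $w:W$, the proposition "the prefix of $w$ of length $\min(n,|w|)$ is invertible in $G$" is countable. It holds for all $n$ by Proposition 5. So $G$ is a group.

The relators hold in $G$, which gives a homomorphism $\pi\to G$. The composite $\pi\to G\to H$ agrees with $\theta$ on generators. ∎

## 4. Pushouts

An ordinary pushout of countable types need not be countable: the loop space of the circle is built from $\mathbb N$, and not from $N$. We show that the pushout becomes countable after applying $L$.

Call a type *$0$-polyhedral* if it is countable, and *$(r+1)$-polyhedral* if it is merely a pushout of $r$-polyhedral types. It is *polyhedral* if it is $r$-polyhedral for some $r:\mathbb N$. These classes increase with $r$, so polyhedral types are closed under pushouts. The flattening lemma and Lemma 4(3) give:

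> **(F)** The total space of a countable family over a polyhedral type is polyhedral.

We need cell complexes, as in [BF] but with index sets of cells. The notion of presentability below is modelled on Wall's finiteness conditions [Wa] and on Barton and Campion's synthetic proof of Serre's finiteness theorem.

An *$n$-complex* is a sequence $\emptyset=K_{-1}\to K_0\to\dots\to K_n$ in which each $K_{j-1}\to K_j$ is a cobase change of a projection $D_j\times S^{j-1}\to D_j$, with $D_j$ an index set. Here $S^{-1}=\emptyset$. Each $K_j$ is polyhedral, and $K_j\to K_{j+1}$ is $(j-1)$-connected.

A map from $S^{j-1}$ to a $(j-1)$-connected type merely factors through a point. By choice we obtain:

> **(L)** If $Y\to X$ is $(j-1)$-connected and $K_j\to X$ is any map, then every lift to $Y$ defined on $K_{j-1}$ merely extends to $K_j$.

A type $X$ is *$n$-presentable* if there merely are an $n$-complex $K$ and an $(n-1)$-connected map $K_n\to X$. Each $K_j\to X$ is then $(j-1)$-connected. So $X$ is also $j$-presentable for $j\le n$. A complex is $n$-presentable for all $n$, since we may add empty sets of cells.

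**Lemma 10.** *If $X,Y$ are $n$-presentable and $Z$ is $(n-1)$-presentable, then every pushout $X\sqcup_ZY$ is $n$-presentable.*

*Proof.* For any map $Z'\to Z$, the map $X\sqcup_{Z'}Y\to X\sqcup_ZY$ is a cobase change of the codiagonal $Z\sqcup_{Z'}Z\to Z$. The fibres of the codiagonal are the suspensions of the fibres of $Z'\to Z$. We use this twice.

Take presentations $X_\bullet$, $Y_\bullet$, $Z_\bullet$. By (L), we successively find compatible maps $Z_j\to X_j$ over $X$ and $Z_j\to Y_j$ over $Y$, for $j\le n-1$. Put
$$P_j:=X_j\sqcup_{Z_{j-1}}Y_j\qquad(0\le j\le n).$$
Then $P_0$ is an index set. For $j\ge1$, factor $P_{j-1}\to P_j$ through $X_{j-1}\sqcup_{Z_{j-1}}Y_{j-1}$.

The first factor is a cobase change of the codiagonal of $Z_{j-2}\to Z_{j-1}$. Hence it is a cobase change of the codiagonal of $D\times S^{j-2}\to D$, where $D$ indexes the $(j-1)$-cells of $Z_\bullet$. That codiagonal is $D\times S^{j-1}\to D$. The second factor attaches the $j$-cells of $X_\bullet$ and $Y_\bullet$, along maps that factor through $P_{j-1}$. So $P_\bullet$ is an $n$-complex.

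Finally consider $P_n\to X\sqcup_{Z_{n-1}}Y\to X\sqcup_ZY$. The first map is a composite of cobase changes of $X_n\to X$ and $Y_n\to Y$. The second is a cobase change of the codiagonal of an $(n-2)$-connected map. Both are therefore $(n-1)$-connected. ∎

**Lemma 11.** *Polyhedral types are $n$-presentable for all $n$.*

*Proof.* We induct on $n$. By Lemma 10 it suffices, at each stage, to treat a countable type $A$. Take a surjection $D\to A$ from an index set. This settles $n=0$.

Assume the claim for $n$, and take an $(n-1)$-connected map $K_n\to A$ from an $n$-complex. Form the fibrewise join
$$K_n\sqcup_{K_n\times_AD}D\longrightarrow A.$$
Each fibre is the join of an $(n-1)$-connected type with a merely inhabited type. So this map is $n$-connected.

The fibres of $D\to A$ are countable. By (F), $K_n\times_AD$ is polyhedral, and hence $n$-presentable. By Lemma 10 the join is $(n+1)$-presentable. Therefore so is $A$. ∎

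**Theorem 12.** *If $P$ is polyhedral, then $LP$ is countable.*

*Proof.* By Lemma 4(4), it suffices to show that $L_mP$ is countable for all $m\ge0$. We induct on $m$, for all polyhedral $P$ at once. We use the following observation.

> **(R)** If $K\to L_mK$ merely factors through a countable $m$-type $G$, then $L_mK$ is countable.

Indeed, $G$ is a tame $m$-type, so the universal property makes $L_mK$ a retract of $G$.

*The case $m=0$.* By Lemma 11 we may replace $P$ by a $1$-complex $K_1$, that is, the realization of a graph of index sets. By Lemma 8, the map $K_1\to L_0K_1$ factors through a countable set. Apply (R).

*Reduction to fibres.* Let $m\ge1$. The type $Y=L_{m-1}P$ is countable by induction. By (F), the fibres $F_y$ of $P\to Y$ are polyhedral.

The type $\sum_yL_mF_y$ is a tame $m$-type. The map $P\simeq\sum_yF_y\to\sum_yL_mF_y$ has the universal property of $P\to L_mP$. So $L_mP\simeq\sum_yL_mF_y$ over $Y$. It therefore suffices to show that each $X:=L_mF_y$ is countable. Since $L_mP\to Y$ is the $(m-1)$-truncation, $X$ is an $(m-1)$-connected $m$-type.

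*Collapsing a skeleton.* By Lemma 11, take an $m$-connected map $K_{m+1}\to F_y$ from an $(m+1)$-complex. Then $X\simeq L_mK_{m+1}$. As we are proving a proposition, we may fix a point $x:X$.

The map $x:1\to X$ is $(m-2)$-connected. By (L), the map $K_{m-1}\to X$ is merely homotopic to the constant map at $x$. Hence $K_{m+1}\to X$ factors through a pointed map from the cofibre $Q:=K_{m+1}/K_{m-1}$.

The type $Q$ is obtained from $V=\bigvee_{D_m}S^m$ by attaching $(m+1)$-cells indexed by $D_{m+1}$. In particular it is $(m-1)$-connected. Since $V$ is connected, we may by choice take the attaching maps to be pointed.

*Passing to groups.* In this paragraph "group" means "abelian group" when $m\ge2$. The functors $\pi_m$ and $K(-,m)$ give an equivalence between pointed $(m-1)$-connected $m$-types and groups [BDR]. Pointed maps $V\to K(G,m)$ are functions $D_m\to G$. So $\pi_mV$ is free on $D_m$, and $\pi_mQ$ is its quotient by the relations given by the attaching maps. By choice, represent these relations by finite words.

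By Lemma 9, $\pi_mQ\to\pi_mX$ factors through a countable group $G$. Hence $\|Q\|_m\to X$ factors through $K(G,m)$, and so does $K_{m+1}\to X$. Now apply Lemma 4(5) and (R). ∎

## 5. Interpreting $\mathrm H_{\rm pr}$

We use the following known semantics. Let $\mathcal E$ be an accessible left exact localization of the presheaves of spaces on a small category. Present it by the corresponding localization of the injective model structure on simplicial presheaves. Let $\kappa_0<\kappa_1<\cdots$ be sufficiently large inaccessible cardinals.

- This model category interprets type theory with $\Sigma$, $\Pi$, identity types, finite sums, $\mathbb N$, function extensionality, propositional resizing, and univalent universes $\mathcal U_i$ of $\kappa_i$-small fibrations. The universes have the realignment property: classifying maps extend along monomorphisms [Sh].
- It interprets the higher inductive types presented by cell monads, with judgmental computation rules for point constructors [LS]. This covers closed higher inductive types whose path constructors have composites of earlier point constructors as endpoints.
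- The $\kappa_i$-small fibrations present the relatively $\kappa_i$-compact maps of $\mathcal E$ [St].

We need two standard consequences.

First, we may take the lifts $\mathcal U_i\to\mathcal U_{i+1}$ to be monomorphisms that commute with the type formers. To arrange this, factor a classifying map as a monomorphism followed by a trivial fibration, replace $\mathcal U_{i+1}$ by the middle object, and realign the codes as in [GSS, §1].

Second, each $\mathcal U_i$ is closed up to equivalence under pushouts, truncations, and nullification at a fixed object. Indeed, these operations commute with pullback. Over each representable they are accessible functors, so they preserve $\kappa_i$-compactness. Closure up to equivalence is all that Sections 2–4 and (H2) require.

**Proposition 13.** *Suppose $\mathcal E$ satisfies (W) and has an object $(N,0,s)$ satisfying (N1)–(N4). Then $\mathrm H_{\rm pr}$ has a model in $\mathcal E$ in which $\mathsf N$ is equivalent to $N$, compatibly with zero and successor, and $\mathsf U_0$ is equivalent to $\mathcal U_c$.*

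*Proof.* Interpret $\mathsf U_i$ by $\mathcal U_i$ for $i\ge1$.

*The first universe.* The lift out of $\mathsf U_0$ must be strictly injective, so we replace $\mathcal U_c$ by a subobject of $\mathcal U_0$. The projection $\mathcal U_c\to\mathcal U_0$ is a fibration and a homotopy monomorphism. Let $\mathcal U'\subseteq\mathcal U_0$ be its image as a simplicial presheaf. Objectwise, $\mathcal U'$ is a union of components and $\mathcal U_c\to\mathcal U'$ is a weak equivalence.

An objectwise trivial cofibration is objectwise surjective on components. Hence $\mathcal U'\to\mathcal U_0$ is an injective fibration. Both objects are local, so it is a fibration in the localized structure too. Thus $\mathcal U'$ and $\mathcal U_c$ are homotopy equivalent over $\mathcal U_0$.

Interpret $\mathsf U_0$ by $\mathcal U'$. It is univalent, being a subuniverse. By Lemma 4, the codes of $\mathcal U_0$ for $\emptyset$, $1$, sums, $\Sigma$ and identity types restrict to it. They therefore commute with the lifts.

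*The natural numbers.* Proposition 5 only gives propositional computation rules. To make them judgmental, let $N'$ be the closed higher inductive type with constructors
$$\mathsf{zero}:N',\qquad\mathsf{succ}:N'\to N',\qquad\iota:N\to N',$$
$$\alpha:\iota0=\mathsf{zero},\qquad\beta_n:\iota(sn)=\mathsf{succ}(\iota n)\quad(n:N).$$
We take $\kappa_0$ large enough that $N':\mathcal U_0$.

Define $r:N'\to N$ by sending $\mathsf{zero},\mathsf{succ},\iota$ to $0,s,\mathrm{id}$, and the path constructors to reflexivity. Then $r\iota=\mathrm{id}$. Define paths $p_x:\iota rx=x$ by induction:
$$p_{\mathsf{zero}}:=\alpha,\qquad p_{\mathsf{succ}\,x}:=\beta_{rx}\cdot\mathrm{ap}_{\mathsf{succ}}(p_x),\qquad p_{\iota n}:=\mathrm{refl}.$$
Since $r$ sends $\alpha$ and $\beta_n$ to reflexivity, the two path cases reduce to $\alpha=\alpha$ and $\beta_n=\beta_n$. So $r$ is an equivalence that preserves zero and successor. In particular $N'$ is countable. Interpret $\mathsf N$ by $N'$.

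Suppose we are given a countable family $B$ over $N'$, a point $b:B(\mathsf{zero})$ and maps $h_x:B(x)\to B(\mathsf{succ}\,x)$. The eliminator of $N'$ additionally needs data for $\iota$, $\alpha$ and $\beta$. These data amount to an element of
$$\mathrm{Sol}\bigl(B\circ\iota,\ (\alpha^{-1})_*b,\ n\mapsto(\beta_n^{-1})_*\circ h_{\iota n}\bigr),$$
which Proposition 5 supplies. The resulting section satisfies
$$\mathsf{ind}(\mathsf{zero})\equiv b,\qquad\mathsf{ind}(\mathsf{succ}\,x)\equiv h_x(\mathsf{ind}\,x),$$
because these are computation rules for point constructors. The construction is a term of the ambient type theory, so it is stable under substitution.

*The remaining axioms.* We now have $\mathrm T_{\rm pr}$, (H1) and (H2). Axiom (H5) is (N4) together with (W).

Axiom (H3) is Lemma 4. For its last clause we also use Rijke's theorem [Ri]: a surjective image of a type in $\mathcal U_0$ is equivalent to a type in $\mathcal U_0$ if its identity types are.

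The tameness assertions in (H4) are Propositions 5 and 6. Interpret the small pushout of $A\leftarrow C\to B$ by $L(A\sqcup_CB)$. It is countable by Theorem 12. It has the required universal property because $L$ is a modality. ∎

## 6. The toposes, and the proof of Theorem 1

An *arithmetic structure* is a set $M$ with an element $0$, a function $s$, and a collection $\mathcal F$ of finitary functions on $M$, such that:

- $\mathcal F$ contains $s$, all constants and all projections, and is closed under composition;
- $\mathcal F$ contains a solution of each primitive recursion with data in $\mathcal F$;
- $M$ satisfies $sn\ne0$ and quantifier-free induction in the language of $\mathcal F$.

One example is the standard natural numbers with the primitive recursive functions. Another is any model $(M,\mathcal S)$ of $\mathrm{RCA}_0$, with the functions whose graphs lie in $\mathcal S$ [Si, §II.3].

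Let $\mathcal C$ be the category whose objects are the zero sets $c\subseteq M^k$ of functions in $\mathcal F$. Its morphisms are the restrictions of tuples of functions in $\mathcal F$. Since $\mathcal F$ admits equality tests and definition by cases, $\mathcal C$ has finite limits and is extensive.

Let $\mathcal E(M,\mathcal F)$ be the $\infty$-topos of sheaves on $\mathcal C$ for the topology of finite partitions. Its objects are exactly the presheaves of spaces that take finite coproducts to products [BH, Lemma 2.4]. So representables are sheaves, and the Yoneda embedding $y$ preserves finite limits and finite coproducts. Put $N:=yM$.

**Lemma 14.** *$\mathcal E(M,\mathcal F)$ satisfies (W) and (N1)–(N4).*

*Proof.* In spaces, the factorization of a map into a $k$-connected and a $k$-truncated map commutes with finite products. So in $\mathcal E(M,\mathcal F)$ it is computed objectwise. Consequently, a map that is $k$-connected for all $k$ is an equivalence, which gives (W). Also, every map out of a representable lifts through every surjection.

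For (N1), $yM$ is $0$-truncated, and $M^2$ is the coproduct of the diagonal and its complement. The equalizer of $s$ and $0$ is empty.

The other axioms assert a proposition for all values of certain parameters. It suffices to verify them for parameters defined over a representable $yc$. We use $yc\times N^k=y(c\times M^k)$.

For (N2), the parameters are morphisms $c\to M$ and $c\times M^2\to M$. Primitive recursion in $\mathcal F$ gives the solution $c\times M\to M$.

For (N3), the predicate is a morphism $c\times M\to2$. The hypotheses and the conclusion are equations between morphisms of $\mathcal C$. So the claim follows from quantifier-free induction in $M$, at each point of $c$.

For (N4), the hypothesis gives a surjection onto $y(c\times M)$. This has a section. ∎

**Proof of Theorem 1.** Take the standard natural numbers $\omega$ with the primitive recursive functions. We compare the topos model with spaces by Artin gluing.

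Let $\mathcal C^+$ be $\mathcal C$ with a new object $o$. Let $\mathrm{Hom}(o,c)$ be the set $c$, and let the identity be the only morphism into $o$. A presheaf of spaces on $\mathcal C^+$ is a triple consisting of a presheaf $X$ on $\mathcal C$, a space $Y$, and a map $X(1)\to Y$. Let $\mathcal E^+$ consist of the triples in which $X$ is a sheaf.

The only covering sieve of the terminal object $1$ is the maximal one, so sheafification does not change $X(1)$. Sheafifying $X$ and keeping $Y$ therefore exhibits $\mathcal E^+$ as an accessible left exact localization of the presheaves on $\mathcal C^+$.

The functor $y:\mathcal C\to\mathcal E^+$ is fully faithful and preserves finite limits and finite coproducts. The factorizations used in Lemma 14 are again objectwise. So the proof of that lemma gives (W) and (N1) for $N=y\omega$, and gives (N2)–(N4) over each $yc$. The slice over $yo$ is the $\infty$-topos of spaces, and there $N$ becomes the discrete space $\omega$. So (N2)–(N4) hold over $yo$ as well. Proposition 13 gives a model of $\mathrm H_{\rm pr}$ in $\mathcal E^+$.

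Evaluate this model at $o$. This is pullback to the slice over the subterminal presheaf $yo$, and that slice is the category of simplicial sets with the Kan–Quillen model structure. Pullback to a slice preserves the type-theoretic structure. So we obtain a model in Kan complexes.

In this model $\mathsf N\simeq\omega$, and $\mathsf U_i$ classifies the $\kappa_i$-small Kan fibrations for $i\ge1$. A type is countable exactly when it has countably many components and countable homotopy groups. The type $T$ is a ray, hence contractible, so small pushouts are ordinary homotopy pushouts.

A closed term of type $\mathsf N^k\to\mathsf N$ determines a morphism $y(\omega^k)\to y\omega$ in $\mathcal E^+$. By the Yoneda lemma this is $yg$ for a primitive recursive function $g$. Its component at $o$ is $g$ itself, so the term denotes $g$ in the Kan complex model.

Conversely, every primitive recursive function is already definable in $\mathrm T_{\rm pr}$. The last assertion of the theorem follows from soundness of the model. ∎

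## 7. Proofs of Theorems 2 and 3

Let $(M,\mathcal S)$ be a countable model of $\mathrm{RCA}_0$, and let $\mathcal E$ be its topos. By Lemma 14 and Proposition 13, $\mathcal E$ models $\mathrm H_{\rm pr}$. Solutions of recursion equations are unique, so each primitive recursive term is interpreted by the corresponding function on $M$.

A number parameter over $yc$ is a morphism $c\to M$. A set parameter is a morphism $c\times M\to2$. At each $x\in c$ they specialize to an element of $M$ and an element of $\mathcal S$. Write $\psi_x$ for the corresponding specialization of a formula $\psi$. Write $c\Vdash\psi$ if $\psi$ holds over $yc$.

**Lemma 15.** *Let $\psi$ be built from atomic formulas by $\bot,\wedge,\to,\forall$, with parameters over $yc$. Then $c\Vdash\psi$ if and only if $(M,\mathcal S)\models\psi_x$ for all $x\in c$.*

*Proof.* We induct on $\psi$. Morphisms of $\mathcal C$ are equal exactly when they agree pointwise, and $yc$ is initial exactly when $c$ is empty. This handles atomic formulas and $\bot$. Conjunction is immediate.

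The Kripke–Joyal clauses for $\to$ and $\forall$ quantify over all morphisms $d\to c$ and, in the case of $\forall$, over all parameters over $yd$. By the induction hypothesis, pointwise truth implies these clauses. For the converse take $d=1$. Every point of $c$ is a morphism $1\to c$, and every element of $M$ or $\mathcal S$ is a parameter over $y1$. ∎

**Lemma 16.** *$\mathcal E$ satisfies MP. It satisfies WKL if $(M,\mathcal S)\models\mathrm{WKL}_0$, and LPO if $(M,\mathcal S)\models\mathrm{ACA}_0$.*

*Proof.* Let $p:c\times M\to2$ and suppose $c\Vdash\neg\neg\exists n\,(pn=1)$. This is equivalent to $c\Vdash\neg\forall n\,(pn=0)$. By Lemma 15, each $x\in c$ has a witness $n\in M$. By minimization in $\mathrm{RCA}_0$, the least witness is a morphism $c\to M$. This proves MP.

By Lemma 15, an infinite binary tree over $yc$ is a family of infinite binary trees indexed by $c$ and coded in $\mathcal S$. Extend it to $M$ by full trees. Weak König's lemma, applied to the tree that interleaves all of them, gives a family of paths in $\mathcal S$. This is a path over $yc$, which proves WKL.

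For LPO, arithmetical comprehension splits $c$ into $\{x\in c:\exists n\ p(x,n)=1\}$ and its complement. Over the first part, minimization gives a witness. Over the second, the negation holds by Lemma 15. ∎

**Proof of Theorem 2.** Suppose the type theory proves the statement. By Lemma 16, it holds in the topos of every countable model $(M,\mathcal S)$ of $\mathrm{WKL}_0$. So the projection
$$y\{(a,b)\in M^2:t(a,b)=0\}\to yM$$
is surjective. Evaluating at $1$ shows that $M\models\forall x\exists y\ t(x,y)=0$.

By completeness, $\mathrm{WKL}_0$ proves this sentence. By Friedman's theorem, $\mathrm{WKL}_0$ is $\Pi^0_2$-conservative over PRA [Si, §IX.3]. Herbrand's theorem and definition by cases then give the term $u$.

Conversely, a quantifier-free proof in PRA can be carried out in $\mathrm H_{\rm pr}$, since equations between numbers are small decidable propositions. ∎

**Proof of Theorem 3.** Suppose one of the three type theories proves $\varphi^\neg$. By Lemma 16, $\varphi^\neg$ holds in the topos of every countable model of the corresponding subsystem. By Lemma 15 with $c=1$, the sentence $\varphi$ is true in each of these models. By completeness, the subsystem proves $\varphi$.

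For the converse, atomic formulas are decidable, so the negative translation is sound for classical logic. It remains to prove the translated axioms.

The basic arithmetic axioms follow by $\mathsf N$-induction. Bounded formulas define maps to $2$ by recursion. With MP, the translation of a $\Sigma^0_1$ formula is therefore equivalent to one of the form $\exists k\,(p(n,k)=1)$. This is a small proposition by (H3). So $\Sigma^0_1$-induction is an instance of $\mathsf N$-induction.

For $\Delta^0_1$-comprehension, suppose that for all $n$,
$$\exists k\,(p(n,k)=1)\leftrightarrow\neg\exists k\,(q(n,k)=1).$$
By MP, for each $n$ there merely is a $k$ with $p(n,k)=1$ or $q(n,k)=1$. Choice merely gives a function $k(n)$ selecting such a value. Then $n\mapsto p(n,k(n))$ is the required set. This proves (1).

Being an infinite binary tree is a universally quantified decidable condition. So WKL implies its own negative translation, which proves (2).

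Finally, LPO implies MP. By induction on formulas, it also makes every translated arithmetical formula decidable. Each such formula therefore defines a map $\mathsf N\to2$. This gives arithmetical comprehension and proves (3). ∎

## 8. Two restrictions that cannot be removed

Let $S$ be the small circle, that is, the small pushout of $1\leftarrow2\to1$, with its base point and loop.

**Proposition 17.** *The Ackermann function becomes definable if either of the following is added to $\mathrm H_{\rm pr}$:*

1. *the identity types of $\mathsf U_0$ are small;*
2. *$S$ has the recursion principle of the circle with target $\mathsf U_1$.*

In particular, the small universe of all small types suggested in [BS, §10] cannot be combined with univalence while keeping all definable functions primitive recursive.

*Proof.* Let $Z$ be the integers coded in $\mathsf N$, and let $G$ be the abelian group $\mathsf N\to Z$. Define $h:G\to G$ by $h(g)(n)=|g|^{n+1}(1)$, where $|g|$ is the pointwise absolute value and the exponent denotes iteration. The Ackermann function is $(m,n)\mapsto h^m(s)(n)$. So it suffices to define a term $\mathsf N\to G$ that is provably equal to $h^m(s)$ at each numeral $m$.

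(1) By univalence, the type of self-equivalences of $\mathsf N\times Z$ is small. The type $G$ is a retract of it, via $g\mapsto\bigl((n,k)\mapsto(n,k+g(n))\bigr)$. So $h$ can be iterated by $\mathsf N$-recursion.

(2) Let $X=(Z\to G)$. Define $e:X\to X$ by
$$e(x)_0=x_{-1}+h(x_0),\qquad e(x)_i=x_{i-1}\quad(i\ne0).$$
This is an equivalence. From $z=e(x)$ one recovers $x_{-1}=z_0-h(z_1)$, and $x_i=z_{i+1}$ for $i\ne-1$. By univalence and the assumed recursion principle, there is a family over $S$ with fibre $X$ and monodromy $e$.

The loop space of $S$ is small, so $m\mapsto\mathrm{loop}^m$ is definable by $\mathsf N$-recursion. Transport along $\mathrm{loop}^m$ is $e^m$ for each numeral $m$. Let $x_0=s$, and let $x_i=0$ for $i\ne0$. All negative coordinates of $e^m(x)$ vanish, so $e^m(x)_0=h^m(s)$. ∎
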